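\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Sk}{{\cal S}}
\newcommand{\rS}{\overline{\cal S}}
\newcommand{\T}{{\cal T}}
\newcommand{\C}{{\cal C}}
\newcommand{\K}{{\cal K}}
\newcommand{\Ol}{{\cal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\ii}{{\mathbf i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\begin{center}
{\LARGE\bf Kauffman bracket skein module of a connected sum without inverting $A^k-1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
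\end{center}
\bigskip

\noindent{\bf Abstract.}\\
We find the kernel and the cokernel of the map from the tensor product of the Kauffman bracket skein modules of two 3-manifolds to the module of their connected sum, over any $\Q$-algebra and for any value of $A$. Over $\Z[A^{\pm1}]$ the formula holds up to integer torsion, and this correction cannot be omitted. As an application, the skein module of every nontrivial connected sum of compact 3-manifolds has torsion (Problem 1.92(F) of Kirby's list).

\section{The main theorem.}

All 3-manifolds are compact and oriented, and $M_1,M_2$ are connected. Let $R$ be a commutative ring with an invertible element $A$. The Kauffman bracket skein module (KBSM) $\Sk(M)=\Sk(M;R,A)$ is spanned by framed links in $M$, subject to $L_+=AL_0+A^{-1}L_\infty$ and $L\sqcup\bigcirc=\delta L$, where $\delta=-A^2-A^{-2}$. We write $[n]=(A^{2n}-A^{-2n})/(A^2-A^{-2})$, $\Phi_\ell$ for the $\ell$-th cyclotomic polynomial, and $H_n$ for the handlebody of genus $n$.

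Przytycki \cite{P1} proved that the natural map
$$j:\Sk(M_1)\otimes\Sk(M_2)\to\Sk(M_1\#M_2)$$
is an isomorphism when all $A^k-1$, $k>0$, are invertible. The following modules describe what happens when they are not.

\begin{definition}
Let $M$ be connected. Remove an open ball from $M$, and mark a row of $k$ framed points in a disk $D$ on the resulting sphere. Let $F_M(k)$ be the KBSM of tangles ending at these points. Thus $F_M(0)=\Sk(M)$, and $F_M(k)=0$ for odd $k$.
\begin{enumerate}
\item[(1)] Let $\cup_i:F_M(k-2)\to F_M(k)$ add a trivial arc joining the points $i$ and $i+1$. The {\em reduced relative module} is
$$\rS_k(M)=F_M(k)\Big/\sum_i\cup_iF_M(k-2).$$
\item[(2)] Let $f_n$ be the Jones--Wenzl idempotent on $n$ strands, so that $[n]!f_n$ has coefficients in $\Z[A^{\pm1}]$. For $\ell\ge2$, bending all the ends of $[\ell-1]!f_{\ell-1}$ to one side or to the other gives maps $a_\ell:\Sk(M)\to F_M(2\ell-2)$ and $b_\ell:F_M(2\ell-2)\to\Sk(M)$. Put
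$$N_\ell(M)=\operatorname{im}b_\ell,\qquad Z_\ell(M)=\{x\in\Sk(M):\ a_\ell x=0,\ \Phi_\ell(A^4)x=0\}.$$
\end{enumerate}
\end{definition}

Let $\K_\ell\subset\Sk(M_1)\otimes\Sk(M_2)$ be the sum of the images of $Z_\ell(M_1)\otimes N_\ell(M_2)$ and $N_\ell(M_1)\otimes Z_\ell(M_2)$. Let $\Sigma$ be the sphere of the connected sum, and let $\Sk^{\le k}\subset\Sk(M_1\#M_2)$ be spanned by the links which cross $\Sigma$ at most $k$ times. Then $\Sk^{\le0}=\operatorname{im}j$, and gluing of tangles defines
$$\mu_k:\rS_k(M_1)\otimes\rS_k(M_2)\to\Sk^{\le k}/\Sk^{\le k-1}\qquad(k>0).$$

\begin{theorem}\label{main}\
\begin{enumerate}
\item[(1)] For any $R$, $A$ and $k>0$, the map $\mu_k$ is onto and $A^{2k+4}-1$ annihilates $\rS_k(M_i)$. Also $\K_\ell\subset\ker j$ for all $\ell\geq 2$.
\item[(2)] Suppose that $R/(A^k-1)$ is a $\Q$-algebra, possibly zero, for every $k>0$. Then every $\mu_k$ is an isomorphism, and there is an exact sequence
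$$0\to\bigoplus_{\ell\ge2}\K_\ell\to\Sk(M_1)\otimes\Sk(M_2)\stackrel{j}{\to}\Sk(M_1\#M_2)\to\bigoplus_{k>0}\rS_k(M_1)\otimes\rS_k(M_2)\to0.$$
\item[(3)] For arbitrary $R$ and $A$, the conclusions of (2) hold after tensoring with $\Q$.
\end{enumerate}
\end{theorem}

The hypothesis of (2) holds under Przytycki's assumption, and then both outer terms vanish. It also holds whenever $R\supset\Q$, with no condition on $A$. Theorem \ref{local} below determines the extension in this sequence, and Proposition \ref{handle} gives generators and relations for $\rS_k(H_n)$. Two special cases are immediate.

\begin{corollary}\
\begin{enumerate}
\item[(1)] Over $\Q[A^{\pm1}]$, the kernel and cokernel of $j$ are direct sums of modules $\Q[A^{\pm1}]/(\Phi_n(A))$. If $\Sk(M_1)$ and $\Sk(M_2)$ are torsion free, then $j$ is injective.
\item[(2)] Let $R=\mathbb C$ and let $A^4$ have finite order $\ell$. Then $\ker j=\K_\ell$ (zero if $\ell=1$), and only the terms with $k\equiv-2\pmod{2\ell}$ contribute to the cokernel.
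\end{enumerate}
\end{corollary}

Over $\Z[A^{\pm1}]$ we prove two further results. The first shows that $j$ is an isomorphism only for trivial connected sums.

\begin{theorem}\label{torsion}
Let $R=\Z[A^{\pm1}]$, and suppose that neither $M_1$ nor $M_2$ is $S^3$, with or without holes. Then $j$ is not onto, and the elements of $\Sk(M_1\#M_2)$ annihilated by $A^2+1$ form a group of infinite rank. In particular $\Sk(M_1\#M_2)$ has torsion.
\end{theorem}

The second shows that Theorem \ref{main}(2) is false without its hypothesis.

\begin{theorem}\label{integer}
Let $R=\Z[A^{\pm1}]$.
\begin{enumerate}
\item[(1)] $\Sk(\RP^3\#H_2)$ contains an element of additive order $2$.
\item[(2)] If $M_1=S^3/Q_8$ is the quaternionic manifold and $M_2=H_2$, then $\mu_2$ is not injective.
\end{enumerate}
\end{theorem}

The idea that a connected sum should be described by tensor products of ``reduced'' relative modules is Przytycki's \cite[Section 7]{P1}. The presentation of $\Sk(H_n\#H_m)$ announced there was disproved in \cite{BP}. The closest computations over $\Z[A^{\pm1}]$ concern single manifolds: $\RP^3\#\RP^3$ \cite{Mr}, $(S^1\times S^2)\#(S^1\times S^2)$ \cite{BKSW} and $H_1\#H_1$ \cite{BLP}. For $R=\mathbb C$ and $A^4$ of order $\ell$, Costantino and L\^e \cite[Theorem 1]{CL} showed that $\ker j$ contains $N_\ell(M_1)\otimes N_\ell(M_2)$. The case of generic $A$ was treated by skein categories in \cite{GJS}, and we adopt that point of view.

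The existence of torsion in Theorem \ref{torsion} is Przytycki's conjecture \cite[Problem 1.92(F)]{Ki}, for compact manifolds. He proved it when both summands have non-central $SL_2(\mathbb C)$ representations \cite{P2}. Ghosh, Sivek and Zentner \cite{GSZ} reduced it to the manifolds $Y\#\RP^3$. Among these, it was known for $Y=\RP^3$ \cite{Mr} and for $L(p,1)\#^r\RP^3$ with $p$ even \cite{BD}. The use of $A=\sqrt{-1}$ for this problem is due to Belletti and Detcherry \cite{BD}. We know of no earlier example of integer torsion as in Theorem \ref{integer}(1).

\section{Basic properties of relative skein modules}

Let $\T$ be the Temperley--Lieb category over $R$, with objects $\underline0,\underline1,\dots$. Its morphisms are skeins in $D\times[0,1]$, and crossingless diagrams form a basis. We write $\cup_i$ and $\cap_i$ for cups and caps, $e_i=\cup_i\cap_i$, and $s_i=A+A^{-1}e_i$ for a positive crossing. Let ${\cal L}_k\subset\End(\underline k)$ be the span of the non-identity diagrams. It consists of the sums of morphisms which factor through smaller objects.

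Attaching a collar makes $F_M$ a $\T$-module. Reflection of diagrams is an $R$-linear anti-automorphism of $\T$ which fixes $e_i$ and $s_i$ and exchanges $a_\ell$ and $b_\ell$. Using it, we treat $F_1=F_{M_1}$ as a left module and $F_2=F_{M_2}$ as a right module.

\begin{proposition}\label{basic}\
\begin{enumerate}
\item[(1)] The modules $F_M(k)$ and $\rS_k(M)$ commute with any extension of scalars. The modules $Z_\ell$, $N_\ell$, $\K_\ell$ and $\Sk^{\le k}$ commute with flat extensions.
\item[(2)] Gluing, $y\otimes x\mapsto y\cdot x$, identifies $\Sk(M_1\#M_2)$ with
$$F_2\otimes_\T F_1=\Big(\bigoplus_kF_2(k)\otimes F_1(k)\Big)\Big/\langle y\tau\otimes x-y\otimes\tau x:\ \tau\in\T\rangle .$$
\item[(3)] Let $G_n(k)$ be the KBSM of $H_n$ with $k$ marked points in a disk $D\subset\partial H_n$. It has a basis of crossingless diagrams without trivial circles in a disk with $n$ holes, with their ends on a fixed boundary interval.
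\item[(4)] If $A=-1$, the class of a tangle depends only on its homotopy class relative to its ends. A representation $\rho:\pi_1(M)\to SL_2(R)$ then defines a functional on $\Sk(M)$, sending a link to the product of $-\tr\rho(C)$ over its components $C$.
\end{enumerate}
\end{proposition}

These facts are standard; see \cite{P1,P2,Bu}, and for (2) see \cite[Theorem 2.5]{GJS}. We recall why (2) holds. To invert the gluing map, move the intersection points of a link with $\Sigma$ to the marked points, and cut. The choice of this motion, and the critical moments of a generic isotopy, change the result by moving a tangle in $\Sigma\times[0,1]$ from one side to the other. Every such tangle can be isotoped into $D\times[0,1]$. Skein relations can be applied away from $\Sigma$.

\section{Outline of the proof of the main theorem.}

\begin{enumerate}
\item[1.] Sliding a strand around the sphere shows that $\T$ acts on $F_M$ through a quotient $\C$. The leading coefficient of the sliding relation is $A^{2k+4}-1$. This gives Theorem \ref{main}(1).
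\item[2.] The kernel and the cokernel of $j$ are supported at roots of unity, so we complete $\Q[A^{\pm1}]$ at a cyclotomic polynomial $\pi$. There every object of $\T$ is a sum of indecomposable (tilting) objects $T_n$.
\item[3.] Most of the $T_n$ vanish in $\C$. No morphisms remain between distinct surviving objects, except for one pair $T_0\rightleftarrows T_{2\ell-2}$. Both composites of this pair equal $\pi$.
\item[4.] Each isolated $T_k$ gives a direct summand $\rS_k(M_1)\otimes\rS_k(M_2)$. The exceptional pair gives a tensor product over the discrete valuation ring obtained by adjoining $\sqrt\pi$. From it we read off the kernel of $j$.
\end{enumerate}

\section{The sliding relation.}

Put $\sigma_1=A^6$ and $\sigma_k=A^6s_{k-1}\cdots s_2s_1^2s_2\cdots s_{k-1}$. In this tangle the last strand encircles the others and carries two positive curls. It results from the identity by sliding the last strand across $\Sigma-D$; this is the sliding of \cite[Section 7]{P1}. Hence $\sigma_k$ acts as the identity on every $F_M(k)$. So $F_M$ is a module over
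$$\C=\T/I,\qquad I=\mbox{the ideal generated, under composition, by all }\sigma_k-1.$$
Since $F_{S^3}(k)=\Hom_\T(\underline0,\underline k)$, we also have
\begin{equation}\label{ball}
\tau a=0\ \mbox{ in }\T,\quad\mbox{for }\tau\in I\mbox{ and any morphism }a\mbox{ with source }\underline0.
\end{equation}

\begin{lemma}\label{slide}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] $\sigma_k(\tau\otimes1)=(\tau\otimes1)\sigma_m$ for $\tau:\underline{m-1}\to\underline{k-1}$.
\item[(b)] $\sigma_k\in A^{2k+4}+(A^4-1){\cal L}_k$.
\item[(c)] Modulo diagrams with fewer than $k$ through strands,
$$\cap_{k+1}\sigma_{k+2}\equiv A^{-2k}\cap_{k+1}-A^2\sum_{i=1}^k(A^{2i}-A^{-2i})\cap_i .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is an isotopy. Part (b) follows by applying $s_i^2=A^2+(1-A^{-4})e_i$ for $i=1,2,\dots$ in turn.

For (c), use $\cap_is_i=-A^{-3}\cap_i$, $\ \cap_is_{i\pm1}=A\cap_i+A^{-1}\cap_{i\pm1}$, and $\cap_is_m\equiv A\cap_i$ for $|i-m|>1$. These give
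\begin{align*}
A^6\cap_{k+1}s_{k+1}s_k\cdots s_1&\equiv-A^3\sum_{i=1}^{k+1}A^{2i-2-k}\cap_i,\\
\cap_is_1\cdots s_{k+1}&\equiv A^{k-1}\cap_{i-1}\qquad(i\ge2),\\
\cap_1s_1\cdots s_{k+1}&\equiv-A^{-3}\sum_{i=1}^{k+1}A^{k+2-2i}\cap_i .
\end{align*}
Multiply the first line by $s_1\cdots s_{k+1}$ and substitute the other two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The map $\mu_k$ is onto by definition. Lemma \ref{slide}(b) shows that $A^{2k+4}-1$ annihilates $\rS_k$. If $a_\ell x=0$, then $ya_\ell\cdot x=y\cdot a_\ell x=0$. So $j$ kills $Z_\ell(M_1)\otimes N_\ell(M_2)$, and the other half of $\K_\ell$ is symmetric.
\end{proof}

Call a basis diagram of $G_n(k)$ {\em reduced} if none of its arcs is parallel into the marked interval. Let $X_n(k)=G_n(k)/\sum_i\cup_iG_n(k-2)$. This is the free module on the reduced diagrams.

\begin{proposition}\label{handle}
For any $R$ and $k>0$, $\rS_k(H_n)$ is the quotient of $X_n(k)$ by $(A^{2k+4}-1)X_n(k)$ and by the elements
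$$\psi_kz=\sum_{i=1}^{k+1}(A^{2i}-A^{-2i})\cap_iz,$$
where $z$ runs over the reduced diagrams with $k+2$ ends.
\end{proposition}

\begin{proof}
Removing a ball from $H_n$ is the same as adding a 2-handle along $\partial D$. Each slide over this handle inserts some $\sigma_m^{\pm1}$ in a collar of $D$. By the handle sliding lemma \cite[Lemma 4.1]{P1}, whose proof applies to tangles, $F_{H_n}=G_n/IG_n$. So the relations in $X_n(k)$ are $\tau(\sigma_m-1)x$, where $x\in G_n(m)$ and $\tau:\underline m\to\underline k$ is a diagram with $k$ through strands.

If the point $m$ lies on a through strand, then $\tau=\tau'\otimes1$. Otherwise $\tau=\cap_{k+1}(\tau'\otimes1)$. By Lemma \ref{slide}(a), the relations are therefore the images of $\sigma_k-1$ and of $\cap_{k+1}(\sigma_{k+2}-1)$. By (b) and (c), these operators act in $X_n(k)$ as $A^{2k+4}-1$ and $(A^{2k+4}-1)\cap_{k+1}-A^2\psi_k$.

Finally, modulo ${\cal L}_k$, the operator $\psi_k\cup_i$ is $0$ for $i\le k$ and $A^{-2k-4}-A^{2k+4}$ for $i=k+1$. So non-reduced diagrams $z$ give nothing new.
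\end{proof}

For example, a reduced diagram in the annulus consists of nested arcs around the hole and copies of the core $x$. Only the middle cap contributes to $\psi_k$, and $\rS_{2n}(H_1)=R[x]/(A^{4n+4}-1)$. This agrees with the leading terms of the relations found in \cite{BLP}.

\section{The sphere at a root of unity}

Fix a cyclotomic polynomial $\pi\in\Q[A]$. Let $\Ol$ be the $\pi$-adic completion of $\Q[A^{\pm1}]$, and let $\ell\ge1$ be the order of $A^4$ modulo $\pi$. No polynomial $A^k-1$ is divisible by $\pi^2$.

In this section $R=\Ol$, and we adjoin direct sums and summands to $\T$. Over the fraction field of $\Ol$ the category is semisimple, with simple objects $V_n=\operatorname{im}f_n$. We refer to the $V_n$ which occur in an object as its {\em constituents}. We need the following known result.

\begin{proposition}[\cite{GW,STWZ}]\label{tilt}
There are pairwise non-isomorphic objects $T_0=\underline0,T_1,T_2,\dots$, with local endomorphism rings, such that $\underline n$ is the direct sum of $T_n$ and copies of $T_m$ with $m<n$. If $n<\ell$ or $\ell\mid n+1$, the only constituent of $T_n$ is $V_n$. Otherwise the constituents are $V_n$ and $V_{n-2r}$, where $0<r<\ell$ and $r\equiv n+1\pmod\ell$. Each constituent occurs once.
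\end{proposition}

Over the residue field, which has characteristic zero, this is the list of Weyl factors of the tilting modules of quantum $sl_2$. The decompositions lift to $\Ol$ because $\Ol$ is complete and the morphism modules are free of finite rank. The constituents of the lifts are then determined, by induction, by those of $\underline n$.

It follows that $\Hom_\T(T_m,T_n)$ is free, and its rank is the number of common constituents. Moreover $\End_\T(T_n)=\Ol+L_n$, where $L_n$ is spanned by the composites $T_n\to T_m\to T_n$ with $m<n$. None of these composites is invertible, so $L_n$ lies in the radical. Restricting $\sigma_n-1$ to the summand $T_n$ and using Lemma \ref{slide}(b), we obtain
\begin{equation}\label{rel}
(A^{2n+4}-1)-\lambda_n\in I\quad\mbox{for some }\lambda_n\in L_n\qquad(n>0).
\end{equation}
Put
$$\Lambda=\{n>0:\ \pi\mid A^{2n+4}-1\},\qquad\Lambda'=\Lambda-\{2\ell-2\}.$$

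\begin{proposition}\label{sphere}
The following hold in $\C$.
\begin{enumerate}
\item[(1)] $T_n=0$ unless $n=0$ or $n\in\Lambda$.
\item[(2)] If $m\ne n$ and $\{m,n\}\ne\{0,2\ell-2\}$, then $\Hom(T_m,T_n)=0$.
\item[(3)] If $\ell\ge2$, then $\Hom(T_0,T_{2\ell-2})$ and $\Hom(T_{2\ell-2},T_0)$ have generators $a$ and $b$ with $ba=\pi$ and $ab=\pi$.
\item[(4)] Every endomorphism of $T_n$ is a scalar.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $n\notin\Lambda$, the element (\ref{rel}) is invertible in the local ring $\End_\T(T_n)$.

(2) If $\ell=1$, different $T_n$ have different constituents. Let $\ell\ge2$. By (1) we may take $m<n$ in $\Lambda\cup\{0\}$. Every $n\in\Lambda$ satisfies $\ell\mid n+2$. So the constituents of $T_n$ are $V_n$ and, if the index is non-negative, $V_{n+2-2\ell}$. The same holds for $m$ if $m>0$. A common constituent therefore forces $m=n+2-2\ell$. Then $A^{2m+4}\equiv A^4\not\equiv1\pmod\pi$, so $m\notin\Lambda$. Hence $m=0$ and $n=2\ell-2$.

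(3) Let $n=2\ell-2$. The constituents of $T_n$ are $V_n$ and $V_0$, and $V_0$ occurs in no $T_m$ with $0<m<n$. Choose generators $a$ and $b$ of the two rank one modules of morphisms in $\T$. Then $L_n=\Ol ab$, and (\ref{rel}) reads
$$(A^{4\ell}-1)-\lambda\,ab\in I,\qquad\lambda\in\Ol.$$
Let $\nu=ba\in\Ol$. Composing with $a$ and using (\ref{ball}) gives $\lambda\nu=A^{4\ell}-1$, which has valuation one. The scalar $\nu$ is not a unit, since $T_0$ is not a summand of $T_n$. So $\lambda$ is a unit and $\nu$ has valuation one. Thus $ab=\nu$ in $\C$. Rescale $b$ so that $\nu=\pi$.

(4) By (2) and (3), $L_n$ consists of scalars in $\C$.
\end{proof}

\begin{lemma}\label{identify}
Let $\ell\ge2$. Up to units of $\Ol$, $a_\ell$ is $a$ followed by a split injection $T_{2\ell-2}\to\underline{2\ell-2}$, and $b_\ell$ is a split surjection followed by $b$.
\end{lemma}

\begin{proof}
The element $[\ell-1]!$ is a unit of $\Ol$, so $Y=\operatorname{im}f_{\ell-1}$ is defined over $\Ol$. The summand $Y\otimes Y$ of $\underline{2\ell-2}$ has constituents $V_0,V_2,\dots,V_{2\ell-2}$, each once. Hence it contains $T_{2\ell-2}$, and the complementary summand has no constituent $V_0$. So $a$ generates $\Hom_\T(T_0,Y\otimes Y)$. So does $a_\ell$, because $f_{\ell-1}\otimes f_{\ell-1}$ kills every diagram $\underline0\to\underline{2\ell-2}$ except the nested cups. The argument for $b_\ell$ is the same.
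\end{proof}

\section{Proof of the main theorem}

We first compute $\Sk(M_1\#M_2)$ when $R$ is an $\Ol$-algebra, and then assemble the answers for all $\pi$.

Let $\Ol[t]$ be the ring obtained by adjoining $t$ with $t^2=\pi$. We grade it by $\Z/2$, with $t$ odd. For $\ell\ge2$ put $P_i=F_i(T_0)=\Sk(M_i)$ and $Q_i=F_i(T_{2\ell-2})$. By Proposition \ref{sphere}(3), $U_i=P_i\oplus Q_i$ is a graded $\Ol[t]$-module, with $P_i$ even, $Q_i$ odd, and $t$ acting through $a$ and $b$. By Lemma \ref{identify},
\begin{equation}\label{ZN}
N_\ell(M_i)=tQ_i,\qquad Z_\ell(M_i)=\{x\in P_i:\ tx=0\}.
\end{equation}
Here the condition $\Phi_\ell(A^4)x=0$ is automatic, since $t^2=\pi$.

\begin{theorem}\label{local}
Let $R$ be an $\Ol$-algebra. Then
$$\Sk(M_1\#M_2)=W\oplus\bigoplus_{k\in\Lambda'}\rS_k(M_1)\otimes\rS_k(M_2).$$
If $\ell=1$, then $W=\Sk(M_1)\otimes\Sk(M_2)$. If $\ell\ge2$, then $W$ is the even part of $U_1\otimes_{R[t]}U_2$, where $R[t]=R\otimes_\Ol\Ol[t]$. The map $j$ is the natural map to $W$, and every $\mu_k$ is an isomorphism.
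\end{theorem}

\begin{proof}
Every object is a sum of objects $T_n$. So the tensor product in Proposition \ref{basic}(2) may be computed on these objects alone. By Proposition \ref{sphere}, it is the direct sum of the modules $F_1(T_k)\otimes F_2(T_k)$, $k\in\Lambda'$, and one further term. For $\ell=1$ this term is $\Sk(M_1)\otimes\Sk(M_2)$. For $\ell\ge2$ it is the quotient of $(P_1\otimes P_2)\oplus(Q_1\otimes Q_2)$ by the relations $tx\otimes y=x\otimes ty$. In both cases it is $W$.

By Proposition \ref{tilt}, $\rS_k(M_i)$ is the quotient of $F_i(T_k)$ by the images of all $F_i(T_m)$, $m<k$. For $k>0$ it is therefore
$$F_i(T_k)\ \mbox{ if }k\in\Lambda',\qquad Q_i/tP_i\ \mbox{ if }k=2\ell-2,\qquad0\ \mbox{ otherwise}.$$
Likewise $\Sk^{\le k}$ is the sum of the images of $F_1(T_m)\otimes F_2(T_m)$, $m\le k$. It remains to observe that for $\ell\ge2$
\begin{equation}\label{coker}
W/\operatorname{im}j=(Q_1/tP_1)\otimes(Q_2/tP_2).\qedhere
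\end{equation}
\end{proof}

\begin{lemma}\label{kernel}
Let $U_i=P_i\oplus Q_i$ be any graded $\Ol[t]$-modules, and put $N_i=tQ_i$ and $Z_i=\{x\in P_i:tx=0\}$. The kernel of $P_1\otimes_\Ol P_2\to U_1\otimes_{\Ol[t]}U_2$ is the sum of the images of $Z_1\otimes N_2$ and $N_1\otimes Z_2$.
\end{lemma}

\begin{proof}
Both images clearly lie in the kernel. The statement is preserved by direct sums and direct limits in $U_1$. Every nonzero homogeneous element of $\Ol[t]$ is a unit times a power of $t$. So, by Smith normal form, a finitely generated graded module is a direct sum of cyclic modules with homogeneous generators. We may thus assume that $U_1$ is generated by a homogeneous $x$ with annihilator $(t^n)$, where $1\le n\le\infty$ and $t^\infty=0$. The target is then $U_2/t^nU_2$.

Let $x$ be even. An element of the kernel is $x\otimes y$ with $y=t^nz$, $z$ homogeneous. It is zero if $n$ is even or infinite. If $n$ is odd, it equals $t^{n-1}x\otimes tz$, which lies in the image of $Z_1\otimes N_2$.

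Let $x$ be odd. An element of the kernel is $tx\otimes y$ with $ty=t^nz$, $z$ homogeneous. If $n=\infty$, then $y\in Z_2$. Otherwise $y-t^{n-1}z\in Z_2$, so we need only consider $tx\otimes t^{n-1}z$. This is zero if $n$ is odd. If $n$ is even, it equals $t^{n-1}x\otimes tz$, again in the image of $Z_1\otimes N_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
First let $R$ be an $\Ol$-algebra. Theorem \ref{local} and (\ref{coker}) give the statements on $\mu_k$ and on the cokernel. For $m\ne\ell$ the element $\Phi_m(A^4)$ is invertible, so $\K_m=0$. If $\ell=1$, then $j$ is injective.

Let $\ell\ge2$. By Proposition \ref{basic}(1), the tensor products over $R$ can be computed as tensor products over $\Ol$, with coefficients in $\Ol$ for $M_1$ and in $R$ for $M_2$. Lemma \ref{kernel} and (\ref{ZN}) then give $\ker j\subset\K_\ell$. The opposite inclusion is part (1).

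Now let $R$ be arbitrary. Call a module {\em cyclotomic} if each of its elements is annihilated by a product of polynomials $A^k-1$. The modules $\K_\ell$ are cyclotomic by definition. The source and target of $\mu_k$, and the cokernel of $j$, are cyclotomic by part (1). The kernel of $j$ is cyclotomic because $j$ becomes an isomorphism when all $A^k-1$ are inverted \cite[Theorem 1.2]{P1}.

If $R\supset\Q$, a cyclotomic module $X$ is the direct sum of its primary parts $X\otimes_{\Q[A^{\pm1}]}\Ol$, one for each $\pi$. Each $\Ol$ is flat over $\Q[A^{\pm1}]$, so (2) follows from the case already proved. Applying this to $R\otimes\Q$, which is flat over $R$, gives (3).

Finally, under the hypothesis of (2), every nonzero integer is invertible modulo any product of polynomials $A^k-1$. So $X=X\otimes\Q$ for every cyclotomic $X$, and (2) follows from (3).
\end{proof}

\section{Torsion in connected sums}

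For $\pi=A^2+1$ we have $\ell=1$, so Theorem \ref{local} splits off every $\rS_k(M_1)\otimes\rS_k(M_2)$ as a torsion summand. To show that infinitely many of them are nonzero, we construct functionals at $A=\ii=\sqrt{-1}$. The twisting of traces by $\ii^{\rm writhe}$ goes back to Sikora \cite{Si} and March\'e \cite{Ma}; see also \cite{FKL}. We combine it with a Gauss sum of the kind studied in \cite{MOO}.

Let $Y$ be obtained by surgery on an oriented framed link $L=L_1\cup\dots\cup L_m\subset S^3$, with linking matrix $B$ and surgery curves $\lambda_r$. Let $\rho:\pi_1(S^3-L)\to SL_2(\mathbb C)$ satisfy $\rho(\lambda_r)=\epsilon_r\cdot{\rm Id}$ with $\epsilon_r=\pm1$. For $h\in(\Z/2)^m$ put
$$\chi(h)=\sum_{x\in(\Z/2)^m}\epsilon_1^{x_1}\cdots\epsilon_m^{x_m}\ \ii^{x^TBx}(-1)^{h\cdot x}.$$
The exponent $x^TBx$ is well defined modulo $4$. The function $\chi$ is not identically zero, being the Fourier transform of a nonzero function. Let $v_r$ be the $r$-th basis vector. The substitution $x\mapsto x+v_r$ gives
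\begin{equation}\label{shift}
\chi(h+Bv_r)=\epsilon_r\,\ii^{-B_{rr}}(-1)^{h_r}\chi(h).
\end{equation}

For a framed link $K\subset S^3-L$, let $h(K)$ be the vector of its linking numbers with the $L_r$, modulo $2$. Let $w(K)$ be its writhe in $S^3$, that is, the sum of the entries of its linking matrix. Modulo $4$, $w(K)$ does not depend on the orientation of $K$. Define
$$E_\rho(K)=\ii^{w(K)}\,\chi(h(K))\prod_{C}\tr\rho(C),$$
where $C$ runs over the components of $K$.

\begin{lemma}
$E_\rho$ defines a functional on $\Sk(Y;\mathbb C,\ii)$.
\end{lemma}

\begin{proof}
A trivial circle contributes $2=\delta$. The three links of a skein triple have the same $h$. Orient $K$, and take a crossing of sign $\varepsilon$. The oriented smoothing has coefficient $\ii^\varepsilon$ and writhe $w-\varepsilon$, so its total weight is $\ii^w$.

Suppose that the crossing is between two components $\alpha$ and $\beta$. The other smoothing becomes the oriented one when $\beta$ is reversed, so it also has weight $\ii^w$. The skein relation is then $\tr\alpha\,\tr\beta=\tr\alpha\beta+\tr\alpha\beta^{-1}$.

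Suppose that it is a self-crossing of a component $\alpha\beta$. The other smoothing has coefficient $\ii^{-\varepsilon}$. Its writhe is $w-\varepsilon$ modulo $4$, as one sees by reversing $\beta$ in the oriented smoothing. Its weight is thus $-\ii^w$, and the skein relation is $\tr\alpha\beta=\tr\alpha\,\tr\beta-\tr\alpha\beta^{-1}$.

Finally, sliding $K$ over $L_r$ adds $2h_r+B_{rr}$ to $w$ modulo $4$, adds $Bv_r$ to $h$, and multiplies one trace by $\epsilon_r$. By (\ref{shift}), $E_\rho$ is unchanged.
\end{proof}

\begin{lemma}\label{rep}
If $Y$ is closed, connected and not $S^3$, one can choose $\rho$, a loop $\gamma$ and a link $K^0$ such that $\rho(\gamma)\ne\pm{\rm Id}$ and $E_\rho(K^0)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $H_1(Y;\Z/2)=0$. Then $\pi_1(Y)$ has a non-central representation $\rho$ in $SL_2(\mathbb C)$. If $H_1(Y)\ne0$, use a cyclic quotient of odd order. If $H_1(Y)=0$, use Zentner's theorem that an integral homology sphere other than $S^3$ has an irreducible representation \cite[Theorem 9.4]{Ze}. The matrix $B$ is invertible modulo $2$, so $|\chi|$ is constant by (\ref{shift}). Hence $\chi(0)\ne0$, and we take $K^0=\emptyset$.

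Otherwise choose $u\in\Z^m$ with $u\not\equiv0$ and $Bu\equiv0\pmod2$. Let $\rho$ be the abelian representation sending the meridian of $L_r$ to $J^{u_r}$, where $J={\rm diag}(\ii,-\ii)$. Then $\epsilon_r=\ii^{(Bu)_r}=\pm1$. For $\gamma$ take a meridian with $u_r$ odd. We have
$$\chi(h)=\sum_x\ii^{x^TBu+x^TBx}(-1)^{h\cdot x}.$$
The substitution $x\mapsto x+u$ changes the exponent of $\ii$ by $2u^TBu+2x^TBu\equiv0\pmod4$. Thus $\chi(h)=(-1)^{h\cdot u}\chi(h)$. Choose $h$ with $\chi(h)\ne0$, and a knot $K^0$ with $h(K^0)=h$. Then $h\cdot u$ is even, so $\tr\rho(K^0)=\pm2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
We claim that for $R=\mathbb C$ and $A=\ii$,
\begin{equation}\label{claim}
\Sk^{\le4n}\ne\Sk^{\le4n-1}\qquad\mbox{for all }n\ge1.
\end{equation}

We first reduce to closed manifolds, by adding 2- and 3-handles to $M_i$ to get a closed $Y_i\ne S^3$. If $\partial M_i$ consists of spheres, cap them off. Otherwise there is a nonzero class in $H^1(M_i;\Z/2)$. It vanishes on some non-separating simple curve in each boundary component of positive genus, and so extends over a 2-handle added along that curve. Repeating this, we reach $Y_i$ with $H^1(Y_i;\Z/2)\ne0$. Links can be pushed off the added handles without changing their intersection with $\Sigma$. So it suffices to prove (\ref{claim}) for $Y_1\#Y_2$.

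Choose $\rho_i,\gamma_i,K_i^0$ for $Y_i$ by Lemma \ref{rep}. After conjugation, the $(2,1)$ entry of $\rho_1(\gamma_1)$ and the $(1,2)$ entry of $\rho_2(\gamma_2)$ are nonzero. Present $Y_1\#Y_2$ by the split union of the two surgery links. Let $E_z$ be the functional of the representation
$$\rho_1*\big(\Delta\rho_2\Delta^{-1}\big),\qquad\Delta={\rm diag}(z,z^{-1}),\quad z\in\mathbb C^*.$$
Its Gauss sum is the product of the two Gauss sums.

The entries of $\Delta\rho_2(\gamma)\Delta^{-1}$ are Laurent polynomials in $z$ of degree at most $2$. Hence $E_z$ takes values of degree at most $k$ on $\Sk^{\le k}$. Let $C$ be a knot which represents $\gamma_1\gamma_2$ and crosses $\Sigma$ twice. Its trace has degree exactly $2$. Let $K$ consist of $K_1^0$, $K_2^0$ and $2n$ parallel copies of $C$. The copies of $C$ do not change $h$, so $E_z(K)$ is a nonzero constant times the $2n$-th power of the trace of $C$. It has degree exactly $4n$, which proves (\ref{claim}).

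In particular $j$ is not onto over $\mathbb C$, and so it is not onto over $\Z[A^{\pm1}]$. Also $\rS_{4n}(M_1)\otimes\rS_{4n}(M_2)$ is nonzero over $\mathbb C$, and hence over the ring $\Ol$ for $\pi=A^2+1$. By Theorem \ref{local}, these modules together form a direct summand of $\Sk(M_1\#M_2;\Ol,A)$. Each is annihilated by $A^{8n+4}-1$, which is a unit times $\pi$. So the kernel of multiplication by $A^2+1$ has infinite dimension over $\Q(\ii)$. Since $\Ol$ is flat over $\Z[A^{\pm1}]$, the corresponding kernel over $\Z[A^{\pm1}]$ has infinite rank.
\end{proof}

\section{Integer torsion}

In this section $R=\Z[A^{\pm1}]$ and $M_2=H_2$. Both parts of Theorem \ref{integer} use the element
$$\omega=[3]f_3\otimes1=[3]+[2](e_1+e_2)+e_1e_2+e_2e_1\in\End(\underline4).$$
It satisfies $\omega^2=[3]\omega$ and $\omega\cup_1=\omega\cup_2=0$. Multiplying out gives
\begin{equation}\label{expand}
\omega\cup_3=[3]\cup_3+[2]\cup_2+\cup_1+\theta\cap_1\quad\mbox{for some }\theta:\underline0\to\underline4 .
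\end{equation}

\begin{lemma}\label{omega}
In $\C$ we have $(A^4-1)\omega\cup_3=0$ and $(A^{12}-1)\omega^2=0$.
\end{lemma}

\begin{proof}
The reflection of Lemma \ref{slide}(c), for $k=2$, gives $\omega\sigma_4\cup_3=A^{-4}\omega\cup_3$. This proves the first relation. The only non-identity diagram $d$ with $\omega d\omega\ne0$ is $e_3=\cup_3\cap_3$. By Lemma \ref{slide}(b), $\omega(\sigma_4-1)\omega$ is therefore $(A^{12}-1)\omega^2$ plus a multiple of $(A^4-1)\omega\cup_3\cap_3\omega$. The second relation follows.
\end{proof}

Let $y\in F_2(4)$ be the diagram with two arcs: $\alpha$ joins the points $1,2$ around the first hole, and $\beta$ joins the points $3,4$ around the second.

\begin{proof}[Proof of Theorem \ref{integer}(1)]
The complement of a ball in $\RP^3$ is $S^2\times[0,1]$ with $S^2\times\{0\}$ identified antipodally. Let $g\in F_1(2)$ be the arc $\{\pm p\}\times[0,1]$, with any framing.

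Rotate the levels about an axis perpendicular to $p$, through an angle which decreases from a half-turn at level $0$ to zero at level $1$. This diffeomorphism is isotopic to the identity relative to the boundary, and it adds a half-twist to $g$. Hence $s_1g=(-A^3)^mg$ for some $m$. Applying $\cap_1$ gives $-A^{-3}\cap_1g=(-A^3)^m\cap_1g$. The module $\Sk(\RP^3)$ is free \cite{HP1}, and $\cap_1g\ne0$ by Proposition \ref{basic}(4). So $s_1g=-A^{-3}g$, that is,
$$\delta g=\cup_1\cap_1g.$$

Put $\xi=y\cdot\omega\cup_3g$. Lemma \ref{omega} gives $(A^4-1)\xi=0$. Since $\omega\cup_3\cup_1=\omega\cup_1\cup_1=0$, we also have $\delta\xi=0$, so $(A^4+1)\xi=0$. Hence $2\xi=0$.

To see that $\xi\ne0$, set $A=-1$ over $\mathbb F_2$, and represent $\pi_1(\RP^3\#H_2)$ in $SL_2(\mathbb F_2)\cong S_3$. Send $g$ and $\beta$ to distinct transpositions and $\alpha$ to a 3-cycle. The 3-cycles have trace $1$, and all other elements have trace $0$. By (\ref{expand}), the functional of Proposition \ref{basic}(4) sends $\xi$ to
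$$\tr(g\alpha)\tr\beta+\tr\alpha\,\tr(g\beta)=1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{integer}(2)]
Let $g,h$ generate $Q_8$, and let $c$ be its central involution. We also write $c\in F_1(2)$ for a framed arc in this class. The proof has three steps.

{\em Step 1. A relation in $F_1(4)$.} Set $A=-1$ for this step. For $u,v\in Q_8$, let $(u,v)$ be the tangle with an arc of class $u$ from point $1$ to point $2$ and an arc of class $v$ from point $3$ to point $4$. Extend this notation bilinearly, and put $\epsilon=1+c$.

If $q\in Q_8$ has order $4$, then $q+q^{-1}=\epsilon q$. A closed curve of class $q$ can be merged with either arc by a skein relation. Comparing the two results gives
$$(\epsilon qu,v)=(u,\epsilon qv).$$
Apply this with $q=g$, $q=h$ and $q=hg^{-1}$ in turn:
$$(\epsilon,1)=(g^{-1},\epsilon g)=(\epsilon hg^{-1},h^{-1}g)=(1,\epsilon hg^{-1}h^{-1}g)=(1,\epsilon).$$
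Hence $(c,1)=(1,c)$. Over $R$, this says that $\cup_3c-\cup_1c=(A+1)\eta$ for some $\eta\in F_1(4)$.

{\em Step 2. An element of the kernel.} Put $\phi=(A^{12}-1)/(A+1)$. Step 1 and Lemma \ref{omega} give
$$\phi\,\omega^2\cup_3c=(A^{12}-1)\omega^2\eta=0.$$
So $\mu_2$ kills the element
$$\zeta=\phi\;c\otimes(y\omega^2\cup_3)\in\rS_2(M_1)\otimes\rS_2(H_2).$$

{\em Step 3. This element is nonzero.} Let $R_0=R/(2,A^4+1)=\mathbb F_2[A]/(A+1)^4$. In $R_0$ we have $\delta=0$ and $[3]=1$, and $\phi$ is a unit times $(A+1)^3$, which is nonzero. It suffices to find functionals with values in $R_0$ on the two factors which send $c$ and $y\omega^2\cup_3$ to $1$.

By Proposition \ref{handle}, $\rS_2(H_2)\otimes R_0$ is free on the reduced diagrams. The diagrams $y\cup_1$, $y\cup_2$, $y\cup_3$ are reduced and distinct. By (\ref{expand}), the coefficient of $y\cup_3$ is a suitable functional.

For $M_1$ we use two published results. The KBSM over $\Z[A^{\pm1}]$ of a closed irreducible non-Haken Seifert manifold, such as $M_1$, is finitely generated \cite{DKS}. The KBSM of $M_1$ over $\Q(A)$ has dimension $5$ \cite{GH}. Modulo $\mathfrak m=(2,A+1)$, any two components of a link can be merged. So $\Sk(M_1)/\mathfrak m\Sk(M_1)$ is spanned by the empty link, the knot $\cap_1c$, and three knots of classes $g,h,gh$. By Nakayama's lemma these five links span the localization $\Sk(M_1)_{\mathfrak m}$. Since the rank is $5$, they form a basis.

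The coefficient of $\cap_1c$ thus gives a functional $\Sk(M_1)\to R_0$. Compose it with $\cap_1:F_1(2)\to\Sk(M_1)$. The result vanishes on $\cup_1F_1(0)$ because $\delta=0$ in $R_0$, and it sends $c$ to $1$. Hence $\zeta\ne0$.
\end{proof}

\section{Generalizations and open questions.}

The description of the cokernel extends to non-separating spheres; compare \cite[Theorem 6.3]{P1}. Let $M'$ be obtained by cutting $M$ along such a sphere. Let $G(m,n)$ be the KBSM of $M'$ with $m$ and $n$ marked points on the two new boundary spheres. Let $\overline G_k$ be the quotient of $G(k,k)$ by the tangles with a trivial arc at either sphere.

\begin{proposition}
Under the hypothesis of Theorem \ref{main}(2), the cokernel of $\Sk(M')\to\Sk(M)$ is isomorphic to $\bigoplus_{k>0}\overline G_k$.
\end{proposition}

\begin{proof}
$G$ is a $\C$-bimodule. As in Proposition \ref{basic}(2), $\Sk(M)$ is the quotient of $\bigoplus_kG(k,k)$ by the elements $\tau x-x\tau$. Both modules in the statement are cyclotomic by Lemma \ref{slide}(b). As in Section 6, we may therefore assume that $R$ is an $\Ol$-algebra. By Proposition \ref{sphere}, the cokernel is the direct sum of the modules $G(T_k,T_k)$, $k\in\Lambda'$, and one more term if $\ell\ge2$. That term is the quotient of $G(T_{2\ell-2},T_{2\ell-2})$ by the images of the left action of $a$ and the right action of $b$. These are the modules $\overline G_k$, and the remaining $\overline G_k$ vanish.
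\end{proof}

For $S^1\times S^2$, the argument of Proposition \ref{handle} gives $\overline G_k=R/(A^{2k+4}-1)$, in agreement with \cite{HP2}.

We have not determined $\Sk(M_1\#M_2)$ completely over $\Z[A^{\pm1}]$. By Theorem \ref{main}(3), every element of $\ker\mu_k$ has finite additive order. Thus $\mu_k$ is an isomorphism whenever $\rS_k(M_1)\otimes\rS_k(M_2)$ has no integer torsion, as for $H_1\#H_1$. Theorem \ref{integer}(2) shows that the kernel can be nonzero, and we have no formula for it. In particular we do not know whether the maps $\mu_k$ are injective over $\Z[A^{\pm1}]$ for all $H_n\#H_m$, or whether $\ker\mu_k$ can contain elements of odd order.

\end{document}
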